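\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbb K}
\newcommand{\bv}{\mathbb V}
\newcommand{\basis}{\mathcal B}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\begin{document}

\title{$A_\infty$-Persistence via Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax\footnotetext{Key words and phrases:
$A_\infty$-persistence, persistent homology, barcode, flag, adapted basis.}}

\begin{abstract}
We give a short proof of the theorem of Belch\'{\i} and Murillo which computes
the $A_\infty$-persistence of a filtration by counting the elements of a basis
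that stay awake. The original proof rests on the classification of zigzag
modules. We observe that, at each stage of the filtration, the subspaces which
define the persistent groups form a single flag, and that any basis adapted to
it has the required property. The existence and uniqueness of the barcode follow
from a comparison of codimensions. No decomposition theorem is used, and no
hypothesis is added.
\end{abstract}

\section*{Introduction}

Persistent homology \cite{ELZ02,ZC05} follows homology classes along a sequence
of spaces $K_0\to\dots\to K_N$, usually built from a data set, and records their
lifetimes in a barcode.

Finer information, such as that carried by cup and Massey products, is lost in
this process. To retain part of it, Belch\'{\i} and Murillo \cite{BM15}
introduced $A_\infty$-persistence. One fixes an operation $\De_n$ of the
$A_\infty$-coalgebra structure on homology, and calls a class awake when it is
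non zero and annihilated by $\De_n$. Their main result \cite[Thm.~2.7]{BM15}
provides a basis in which the dimension of every $\De_n$-persistent group is
obtained by counting the classes that stay awake. A barcode description goes
with it \cite[Cor.~2.9]{BM15}.

The difficulty is that the maps of the sequence need not preserve the kernels of
$\De_n$, so that these kernels do not form a persistence module. In \cite{BM15}
they are placed in a zigzag module, which is split into intervals by Gabriel's
theorem \cite{CdS10,Gab72}, and the intervals are then compared with the
persistent groups by two diagram chases. Ringel's elementary proof of the
splitting \cite{Rin13} lightens this route but removes none of its steps. The
treatments without zigzags that we know of, by Belch\'{\i} \cite{Bel19} and by
Belch\'{\i} and Stefanou \cite{BS22}, work under conditions which force the
kernels to be preserved.

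In this paper we prove the general theorem directly, see Theorem
\ref{principal}. The point is that a class which remains in the kernel of
$\De_n$ until it becomes zero remains in that kernel forever. Because of this,
the persistent groups starting at $K_i$ are all quotients of terms of one flag,
and it is enough to extend a basis along this flag. Each $K_i$ is treated on its
own, with no induction on the sequence. The barcode needs only a few more lines,
see Theorem \ref{bars}.

Both arguments have antecedents. Carlsson and de Silva \cite[\S3]{CdS10} attach
recursively defined filtrations to any zigzag module, as the first step of their
proof of Gabriel's theorem. Our flag is an instance of that construction, read
from right to left. What we add is that here it has a closed form from which the
theorem can be read at once, so that no decomposition is needed. The proof of
Theorem \ref{bars} follows the plan used for ordinary persistence in
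\cite[Lemma~2.4]{Bel19}: one checks that the multiplicities dictated by
inclusion--exclusion, as in \cite{CEH07}, are non negative. We show that this
plan still works when the kernels are not preserved.

Section 1 collects the definitions, and Section 2 contains the complete proofs
of both theorems. The remaining sections are not needed for these proofs, and
show that the by-products of the zigzag approach are also recovered. In Section
3 we choose the bases so that each bar is traced by one class. In the Appendix
we check that our barcode is the one defined in \cite{BM15}.

\section{$A_\infty$-coalgebras and $\De_n$-persistence}

Homology is taken with coefficients in a field $\bk$ and, as in \cite{BM15}, is
assumed to be finite dimensional in each degree. Consider a sequence of spaces
and continuous maps
$$
\mathcal K\colon\quad K_0\longrightarrow K_1\longrightarrow\dots
\longrightarrow K_N,
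$$
and, for $i\le j$, let $f^{i,j}\colon H_*(K_i)\to H_*(K_j)$ be the induced map.
Thus $f^{i,i}$ is the identity and $f^{j,k}f^{i,j}=f^{i,k}$.

Homotopy transfer from the singular chains makes each $H_*(K_i)$ an
$A_\infty$-coalgebra, see \cite[\S1]{BM15}. We fix one such structure for each
$i$. All we shall use about its operations
$$
\De_n\colon H_*(K_i)\longrightarrow H_*(K_i)^{\otimes n},\qquad n\ge 1,
$$
is that they are linear.

\begin{definition}[{\cite[Defs.~2.1 and 2.5]{BM15}}]
Let $n\ge1$, $p\ge 0$ and $0\le i\le j\le N$. Put
$$
A^{i,j}=\{\al\in H_p(K_i)\mid \De_nf^{i,k}\al=0\ \text{ for } k=i,\dots,j\}.
$$
The {\em $\De_n$-persistent group} of degree $p$ from $K_i$ to $K_j$ is
$$
(\De_n)^{i,j}_p(\mathcal K)=f^{i,j}(A^{i,j}).
$$
A class $\al\in H_p(K_i)$ is {\em $\De_n$-awake at $K_j$} when $f^{i,j}\al$ is a
non zero element of $\ker\De_n$.
\end{definition}

The integers $n$ and $p$ will not vary, and we abbreviate
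$$
V_i=H_p(K_i)\cap\ker\De_n,\qquad
P^{i,j}=(\De_n)^{i,j}_p(\mathcal K),\qquad
Z^{i,j}=A^{i,j}\cap\ker f^{i,j}.
$$
Then $f^{i,j}$ induces an isomorphism $A^{i,j}/Z^{i,j}\cong P^{i,j}$.

By a {\em flag} in a vector space we mean a finite chain of subspaces,
repetitions being allowed. A basis is {\em adapted} to the flag if it contains a
basis of each of its terms. To get one, take a basis of the smallest term and
extend it from each term to the next.

\section{$\De_n$-flags and $\De_n$-barcodes}

The following is \cite[Thm.~2.7]{BM15}, with the index $i=0$ included.

\begin{theorem}\label{principal}
Let $n\ge1$ and $p\ge0$. Each $H_*(K_i)$ has a homogeneous basis whose part
$\basis_i$ of degree $p$ satisfies, for every $j$ with $i\le j\le N$,
$$
\dim(\De_n)^{i,j}_p(\mathcal K)=
\#\{\be\in\basis_i\mid \be\text{ is $\De_n$-awake at each of }K_i,\dots,K_j\}.
$$
\end{theorem}

The basis of $\bigoplus_iH_*(K_i)$ asked for in \cite{BM15} is the union of
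these bases.

\begin{proof}
Fix $i$. If $f^{i,j}\al\neq0$, then $f^{i,k}\al\neq0$ for $i\le k\le j$. Hence
the classes of $H_p(K_i)$ which are $\De_n$-awake at each of $K_i,\dots,K_j$ are
exactly the elements of $A^{i,j}\setminus Z^{i,j}$.

The spaces $A^{i,j}$ decrease with $j$ by definition. The spaces $Z^{i,j}$
increase with $j$: if $\al\in Z^{i,j}$ and $j<N$, then $f^{i,j+1}\al=0$, so that
also $\De_nf^{i,j+1}\al=0$, and $\al\in Z^{i,j+1}$. We thus have a flag
\begin{equation}\label{flag}
0=Z^{i,i}\subseteq\dots\subseteq Z^{i,N}\subseteq
A^{i,N}\subseteq\dots\subseteq A^{i,i}\subseteq H_p(K_i).
\end{equation}
Let $\basis_i$ be any basis adapted to it, and take arbitrary bases in the other
degrees. Then, for every $j\ge i$,
$$
\#\bigl(\basis_i\cap(A^{i,j}\setminus Z^{i,j})\bigr)
=\dim A^{i,j}-\dim Z^{i,j}=\dim P^{i,j},
$$
which is the assertion.
\end{proof}

We call \eqref{flag} the {\em $\De_n$-flag} of $K_i$.

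\begin{remark}
(i) The proof shows that $f^{i,j}$ carries the classes being counted to a basis
of $(\De_n)^{i,j}_p(\mathcal K)$.

(ii) The theorem also holds for filtrations indexed by $\mathbb R$, or by any
totally ordered set. For fixed $i$, the same reasoning shows that the $A^{i,j}$
decrease, that the $Z^{i,j}$ increase, and hence that $Z^{i,j}\subseteq A^{i,k}$
for all $j,k\ge i$. These subspaces form a chain in a finite dimensional space,
so only finitely many of them are distinct, and an adapted basis exists.
\end{remark}

We now turn to the barcode. The next statement is \cite[Cor.~2.9]{BM15},
together with the uniqueness assertion recorded in \cite[\S2]{Bel19}.

\begin{theorem}\label{bars}
There is a unique multiset of intervals $[a,b]$, with integers
$0\le a\le b\le N$, such that, for all $0\le i\le j\le N$, exactly
$\dim(\De_n)^{i,j}_p(\mathcal K)$ of them contain $[i,j]$.
\end{theorem}

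\begin{proof}
Set $P^{-1,j}=0$. For $1\le a\le j$, the map $f^{a-1,a}$ sends $A^{a-1,j}$ into
$A^{a,j}$. Hence $P^{a-1,j}\subseteq P^{a,j}$ for $0\le a\le j\le N$, and we put
$$
c_{a,j}=\dim\bigl(P^{a,j}/P^{a-1,j}\bigr),\qquad c_{a,N+1}=0.
$$
Since $A^{a,j+1}$ consists of those $\al\in A^{a,j}$ with
$f^{a,j+1}\al\in V_{j+1}$, we have
\begin{equation}\label{step}
P^{a,j+1}=f^{j,j+1}(P^{a,j})\cap V_{j+1},\qquad 0\le a\le j<N,
\end{equation}
and this is trivially true for $a=-1$. The codimension of one subspace in
another cannot grow when a linear map is applied to both, nor when both are
intersected with a third. Therefore $c_{a,j}\ge c_{a,j+1}$.

We may then take $c_{a,b}-c_{a,b+1}$ copies of each $[a,b]$. The number of these
intervals which contain $[i,j]$ is
$$
\sum_{a=0}^{i}\sum_{b=j}^{N}(c_{a,b}-c_{a,b+1})
=\sum_{a=0}^{i}c_{a,j}=\dim P^{i,j}.
$$
Conversely, in any multiset with the stated property, the number of intervals
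which start at $a$ and contain $b$ is $\dim P^{a,b}-\dim P^{a-1,b}=c_{a,b}$. So
$[a,b]$ must occur $c_{a,b}-c_{a,b+1}$ times.
\end{proof}

\begin{definition}\label{barcode}
This multiset is the {\em $\De_n$-barcode} of $\mathcal K$ in degree $p$.
\end{definition}

\section{Classes that trace the bars}

In Theorem \ref{principal} the bases $\basis_i$ were chosen independently of one
another. Here we show that they can be made to fit together, by carrying each of
them forward one layer of the flag at a time, in the spirit of \cite{CdS10}. Let
$$
g_i\colon A^{i,i+1}\longrightarrow V_{i+1},\qquad 0\le i<N,
$$
be the restriction of $f^{i,i+1}$. Its kernel is $Z^{i,i+1}$.

\begin{theorem}\label{compatible}
There are bases $\basis_0,\dots,\basis_N$, adapted to the $\De_n$-flags, such
that each $g_i$ maps $\basis_i\cap(A^{i,i+1}\setminus Z^{i,i+1})$ injectively
into $\basis_{i+1}$.
\end{theorem}

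\begin{proof}
Start with any adapted $\basis_0$, and assume that $\basis_i$ has been chosen.
Write $0=F_0\subseteq\dots\subseteq F_r=V_{i+1}$ for the $\De_n$-flag of
$K_{i+1}$ without its last term. By the definitions,
$$
g_i^{-1}(Z^{i+1,j})=Z^{i,j},\qquad g_i^{-1}(A^{i+1,j})=A^{i,j},
\qquad i<j\le N.
$$
So the spaces $E_t=g_i^{-1}(F_t)$ are the terms of the $\De_n$-flag of $K_i$
from $E_0=Z^{i,i+1}$ to $E_r=A^{i,i+1}$, and $g_i$ induces injections
$$
E_t/E_{t-1}\hookrightarrow F_t/F_{t-1},\qquad 1\le t\le r.
$$
The elements of $\basis_i\cap(E_t\setminus E_{t-1})$ represent a basis of
$E_t/E_{t-1}$. Their images can therefore be completed to a family in $F_t$
which represents a basis of $F_t/F_{t-1}$. Together, these $r$ families form a
basis of $V_{i+1}$ adapted to the $F_t$. Extend it to a basis $\basis_{i+1}$ of
$H_p(K_{i+1})$.
\end{proof}

With these bases, the disjoint union of the sets $\basis_i\cap V_i$ is
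partitioned into {\em strings}, that is, maximal sequences
$\be_a,\be_{a+1},\dots,\be_b$ with $\be_i\in\basis_i\cap V_i$ and
$\be_{i+1}=f^{i,i+1}\be_i$.

\begin{corollary}
The index ranges $[a,b]$ of the strings form the $\De_n$-barcode.
\end{corollary}

\begin{proof}
A member $\be_i$ of a string with range $[a,b]$ is $\De_n$-awake at
$K_i,\dots,K_b$. If $b<N$, it is not $\De_n$-awake at $K_{b+1}$, since otherwise
Theorem \ref{compatible} would prolong the string. Thus the classes counted in
Theorem \ref{principal} correspond bijectively to the strings whose range
contains $[i,j]$, and the uniqueness in Theorem \ref{bars} applies.
\end{proof}

\section{Appendix: comparison with zigzag modules}

The zigzag module considered in \cite{BM15} is
$$
\bv\colon\quad V_0\xleftarrow{\ \iota\ }W_0\xrightarrow{\ g_0\ }V_1
\xleftarrow{\ \iota\ }W_1\longrightarrow\cdots
\xleftarrow{\ \iota\ }W_{N-1}\xrightarrow{\ g_{N-1}\ }V_N,
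$$
where $W_i=A^{i,i+1}$ and each $\iota$ is an inclusion. An {\em interval module}
of this shape has $\bk$ at a non empty set of consecutive places, identities
between these, and zero elsewhere. In \cite[Def.~2.8]{BM15}, $\bv$ is written as
a direct sum of interval modules, and the bar of a summand is the set of those
$i$ for which its component in $V_i$ is non zero. This set is not empty, as
$\iota$ is injective.

\begin{proposition}
The module $\bv$ is a direct sum of interval modules, and the bars of any such
decomposition are those of Definition \ref{barcode}.
\end{proposition}

\begin{proof}
Take the bases of Theorem \ref{compatible}. Being adapted, they contain bases of
every $V_i$ and $W_i$. Each string, together with the copies in the $W_i$ of
those of its members which lie there, spans an interval submodule: if its last
member $\be_b$ lies in $W_b$, then $g_b\be_b=0$ by maximality. Every basis
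vector of every $V_i$ and $W_i$ is used exactly once, so $\bv$ is the direct sum
of these submodules.

Now take any decomposition of $\bv$ into interval modules. By \eqref{step} and
the inclusion $P^{i,j}\subseteq V_j$,
$$
P^{i,i}=V_i,\qquad P^{i,j+1}=g_j\bigl(\iota^{-1}(P^{i,j})\bigr).
$$
Images and preimages respect direct sums, so this recursion may be run in each
summand separately. If the bar of the summand contains $i$ and $j$, all the maps
involved are identities and the result is $\bk$. If it misses $j$, the result is
zero. If it misses $i$, the recursion starts at zero and stays there, because
$\iota$ is injective. Hence $\dim P^{i,j}$ is the number of bars containing
$[i,j]$, and we conclude by the uniqueness in Theorem \ref{bars}.
\end{proof}

\end{document}
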